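\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Escape and uniform boundedness for asymmetric oscillators at resonance: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $x''+ax^+-bx^-=f(t)$ at resonance, with $f$ real analytic and periodic. Liang and Li recently gave three sufficient conditions for an unbounded solution when the discriminant $\Phi_f$ vanishes identically. We replace them by two necessary and sufficient conditions, valid at every order of degeneracy, in terms of a generating function $W$ of the Poincar\'e map. Some solution tends to infinity if and only if $W$ has a regular level curve going to infinity. The solutions are uniformly bounded if and only if $W$ is constant or has no level curve going to infinity. Explicit examples show that the nondegeneracy assumption of Liang and Li cannot be deleted, and that escape and uniform boundedness can both fail. For $f=\cos kt$ we decide the problem on every resonance curve, up to finitely many points on each.

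\medskip\noindent\emph{Keywords:} Asymmetric oscillators; Resonance; Generating functions; Invariant curves; Unbounded solutions
\end{abstract}

\section{Introduction}

Littlewood \cite{Lit} asked whether a periodic force can make a solution of $x''+g(x)=f(t)$ unbounded when $g$ is a restoring force. Morris \cite{Mor} used the twist theorem to exclude this for cubic $g$. When $g$ grows linearly, the answer depends on resonance. The basic nonlinear model of this kind, which goes back to Dancer \cite{Dan} and Fu\v c\'\i k \cite{Fuc}, is
\begin{equation}\label{eq}
x''+ax^+-bx^-=f(t),\qquad x^\pm=\max\{\pm x,0\}.
\end{equation}
Here $a\ne b$ are positive, and $f$ is real analytic and $2\pi$-periodic. The free oscillations have period $2\pi\omega_0$, where $\omega_0=\frac12(a^{-1/2}+b^{-1/2})$. Ortega proved boundedness for $f$ close to a nonzero constant \cite{O96}, and for $f$ of nonzero mean when $\omega_0$ is irrational \cite{O01}.

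We study the resonant case $\omega_0=n/m$, with $m,n$ coprime. Let $C$ be the free oscillation with $C(0)=1$, $C'(0)=0$, and put
\[
\Phi_f(\theta)=\int_0^{2\pi}C(\omega_0\theta+nt)f(nt)\,dt .
\]
Liu \cite{Liu} showed that all solutions are bounded if $\Phi_f$ has no zero. Unbounded solutions were found by Alonso and Ortega \cite{AO} when $\Phi_f$ has a simple zero, and by Li and Li \cite{LiLi} when $\Phi_f\not\equiv0$ has any zero. For $\Phi_f\equiv0$, Liang and Li \cite{LL} computed three further normal form coefficients $[P_1],[P_2],[P_3]$. They obtained an unbounded solution if $[P_1]$ is nonconstant, or if the first nontrivial coefficient is $[P_2]$ or $[P_3]$ and has a simple zero. They also settled the equation $x''+4x^+-x^-=\cos kt$. Multiple zeros and higher orders remained untreated, and their boundedness results concern equations whose large solutions are all periodic.

To state our result we need some notation. The energy of a solution is $E=\frac12(x'^2+a(x^+)^2+b(x^-)^2)$. A solution \emph{escapes} if $E(t)\to\infty$ as $t\to+\infty$ or as $t\to-\infty$. The solutions are \emph{uniformly bounded} if for each $R$ there is $R'$ such that $\inf_{\mathbb R}E\le R$ implies $\sup_{\mathbb R}E\le R'$.

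For large $r$, let $x$ be the solution with $x(\theta)=0$ and $x'(\theta)=\sqrt{2r}$. Let $\theta_1+2\pi n$ be its $m$-th upward zero after $\theta$, and let $r_1$ be its energy there. The Poincar\'e map is $\PP(\theta,r)=(\theta_1,r_1)$. Its fixed points are the large $2\pi n$-periodic solutions. Define $W$ by
\begin{equation}\label{defW}
W\Bigl(\frac{\theta+\theta_1}2,\frac{r+r_1}2\Bigr)=\frac12\int_\theta^{\theta_1+2\pi n}fx\,dt+\frac{r+r_1}2(\theta_1-\theta)+\text{const}.
\end{equation}
We shall see that for large $r$ there is a convergent expansion
\begin{equation}\label{series}
W(\theta,r)=\sum_{j\ge1}W_j(\theta)\,r^{1-j/2}
\end{equation}
with analytic $2\pi$-periodic coefficients. We choose the constant so that $W_2$ has mean zero.

An \emph{arc} is a curve $\theta=\tau(r)$, $r\ge r_0$, where $\tau$ is a convergent power series in $r^{-1/d}$ for some $d\in\mathbb N$. A \emph{level arc} is an arc on which $W$ is constant. It is \emph{singular} if $W_\theta\equiv0$ on it, and \emph{regular} otherwise. A singular level arc consists of fixed points of $\PP$.

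\begin{theorem}\label{main}
Exactly one of the following four cases occurs.
\begin{enumerate}
\item[\rm(I)] $W\equiv0$. Then all solutions of large energy are $2\pi n$-periodic.
\item[\rm(II)] There is no level arc. Then $\PP$ has invariant curves around the cylinder, arbitrarily close to infinity.
\item[\rm(III)] There is a regular level arc. If $W_\theta\sim\gamma r^{-\lambda}$ on it, with $\gamma\neq0$, then some solution satisfies
\[
E(t)\sim\Bigl(\frac{(1+\lambda)|\gamma t|}{2\pi n}\Bigr)^{1/(1+\lambda)}\qquad\text{as }\gamma t\to-\infty .
\]
\item[\rm(IV)] $W\not\equiv0$, there are level arcs, and all of them are singular. Then no solution escapes, but the solutions are not uniformly bounded.
\end{enumerate}
Thus an escaping solution exists if and only if {\rm(III)} holds, and the solutions are uniformly bounded if and only if {\rm(I)} or {\rm(II)} holds. If the $2\pi n$-periodic solutions form a bounded set, then all solutions are bounded if and only if $W$ has no level arc.
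\end{theorem}

One question is not settled here. In case (IV) we do not know whether a solution can be unbounded without tending to infinity. Such a solution would return infinitely often to a compact set, where $W$ gives no information.

\begin{corollary}\label{cor}
Let $W_j$ be the first coefficient in \eqref{series} that is not identically zero. If $W_j$ has no zero, then {\rm(II)} holds. If $j\le2$ and $W_j$ has a zero, then {\rm(III)} holds. For every $j$, a simple zero of $W_j$ gives a solution with $E(t)\sim c|t|^{2/j}$.
\end{corollary}

The case $j=1$ recovers the criteria of \cite{Liu,LiLi}, and the cases $j=2,3,4$ contain the main theorem of \cite{LL}. In view of \cite{LiLi}, one might expect every zero of $W_j$ to produce an unbounded solution. This is false.

\begin{theorem}\label{examples}
Let $a=4$ and $b=1$. For both forces below, $W_1\equiv W_2\equiv0$ and $W_3\not\equiv0$ has zeros.
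\begin{enumerate}
\item[\rm(1)] For $f=\cos3t+\cos6t$, case {\rm(II)} holds, so all solutions are bounded.
\item[\rm(2)] For $f=5\cos3t+35\cos6t+77\cos9t$, case {\rm(IV)} holds.
\end{enumerate}
\end{theorem}

As a second application we treat harmonic forcing for arbitrary resonant $a$ and $b$.

\begin{theorem}\label{harm}
Let $f=\cos kt$, $\mu=k/\sqrt a$ and $\nu=k/\sqrt b$, and now write $(\mu+\nu)/2=n/m$ in lowest terms.
\begin{enumerate}
\item[\rm(1)] If one of $\mu,\nu$ is an odd integer $\ge3$ and the other is not $1$, all large solutions are periodic.
\item[\rm(2)] Otherwise, with at most finitely many exceptional $\mu$ for each $n/m$, there is an escaping solution if $m\le5$, the solutions are uniformly bounded if $m\ge7$, and an explicit inequality decides between the two if $m=6$.
\item[\rm(3)] There are no exceptions in {\rm(2)} if $m\le2$, or if $\mu,\nu$ are rational and $m\notin\{5,6\}$.
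\end{enumerate}
\end{theorem}

Part (1) was observed in \cite{LL} for integer $\sqrt a$ and $\sqrt b$. For $a=4$, $b=1$ one has $m\in\{1,2,4\}$, and we recover the classification in \cite{LL}.

Our model is the theorem of Sim\'o \cite{Sim}, which characterizes the stability of a degenerate fixed point of an analytic area-preserving map by a strict extremum of its generating function; see also Aharonov and Elias \cite{AE}. Here the fixed point is replaced by a circle at infinity, on which the area form is singular. We must also separate the two kinds of instability, (III) and (IV). The use of successive zeros follows Ortega \cite{O96}. For (III) we use a Wa\.zewski-type shooting argument in a thin tube. For (II) we approximate $\PP$ by a flow to very high order, and show that the passage to action-angle variables costs only a fixed power. For (IV) we show that $\log|W|$ would converge along an escaping orbit.

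Section 2 constructs $W$. Sections 3, 4 and 5 treat cases (III), (II) and (IV). Section 6 proves Theorems \ref{examples} and \ref{harm}.

\section{The generating function}

Put $u=r^{-1/2}$ and $\T=\mathbb R/2\pi\mathbb Z$. A function is \emph{analytic at infinity} if it is real analytic in $(\theta,u)$ near $\T\times\{0\}$. We write $\Delta g=g\circ\PP-g$.

\step{Step 1: The Poincar\'e map.}
Let $x(t_0)=0$ and $x'(t_0)=v$, with $|v|$ large. Put $p=\sqrt a$ if $v>0$ and $p=\sqrt b$ if $v<0$. Until its next zero $t'$,
\[
x(t)=\frac vp\sin p(t-t_0)+\frac1p\int_{t_0}^t\sin p(t-s)f(s)\,ds .
\]
Divide by $v$ and apply the implicit function theorem. Then $t'$, $x'(t')/v$ and $v^{-1}\int_{t_0}^{t'}fx\,dt$ are analytic in $(t_0,1/v)$, and
\[
t'=t_0+\frac\pi p+\frac1{pv}\int_0^{\pi/p}\sin(ps)f(t_0+s)\,ds+O(v^{-2}),\qquad x'(t')=-v+O(1).
\]
Composing $2m$ such maps shows that $\Delta\theta=O(u)$ and $\Delta u=O(u^2)$ are analytic at infinity. So is $u\mathcal A$, where $\mathcal A=\frac12\int_\theta^{\theta_1+2\pi n}fx\,dt$.

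Since $|(\sqrt{2E})'|\le\max|f|$, a solution escapes exactly when $r\to\infty$ along its forward or backward $\PP$-orbit. An essential invariant curve of $\PP$ bounds an invariant neighborhood of infinity. Hence such curves arbitrarily close to infinity imply uniform boundedness. This covers case (I) in particular.

\step{Step 2: The function $W$.}
An integration by parts shows that $\mathcal A$ is the Lagrangian action of $x$. Since $x$ vanishes at both ends, the first variation formula gives
\begin{equation}\label{exact}
d\mathcal A=r\,d\theta-r_1\,d\theta_1 .
\end{equation}
So $\PP$ is exact symplectic, and every essential closed curve meets its image.

Let $\bar z=(\bar\theta,\bar r)$ be the midpoint of $z=(\theta,r)$ and $\PP(z)$. The map $(\theta,u)\mapsto(\bar\theta,\bar r^{-1/2})$ is an analytic diffeomorphism near $u=0$. Thus \eqref{defW} defines $W$, and $uW$ is analytic at infinity. This proves \eqref{series}. Differentiating \eqref{defW} and using \eqref{exact}, we get Poincar\'e's midpoint relations
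\begin{equation}\label{mid}
\Delta\theta=W_r(\bar z),\qquad \Delta r=-W_\theta(\bar z).
\end{equation}
In particular $\PP$ is the identity if $W\equiv0$. Replacing $\PP$ by $\PP^{-1}$ replaces $W$ by $-W$.

Let $\psi$ be the free oscillation with $\psi(0)=0$, $\psi'(0)=1$. By Step 1,
\begin{equation}\label{W1}
W_1(\theta)=\sqrt2\int_0^{2\pi n}\psi(t)f(\theta+t)\,dt .
\end{equation}
This is $\Phi_f$, up to a positive factor and an affine change of variable.

Until the end of Section 5, assume $W\not\equiv0$. Let $W_j$ be the first nonzero coefficient, and put $N=j/2-1\ge-1/2$. Then
\begin{equation}\label{symbol}
\partial_\theta^i\partial_r^lW=O(r^{-N-l})\qquad(i,l\ge0).
\end{equation}
An analytic change of variables $(\theta,u)\mapsto(\theta+\theta_0+O(u),\,u+O(u^2))$ has Jacobian matrix $I+O(u)$ in the coordinates $(\theta,\log r)$. It therefore only translates the leading term of $\PP-\mathrm{id}$. So $W_j$ can be read off from any normal form obtained by such changes. In particular, for $j=2,3,4$, it is a translate of $2\pi[P_{j-1}]$, up to an additive constant when $j=2$.

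\step{Step 3: Arcs.}
We use a standard consequence of the Weierstrass preparation theorem and Puiseux's theorem:
\begin{quote}
(P) If $g\not\equiv0$ is analytic at infinity, then for large $r$ its zero set is a finite union of disjoint arcs. If this union is empty, then $|g|\ge u^L$ for some $L$ and all large $r$.
\end{quote}

\begin{lemma}\label{arcs}
If $W_j$ has no zero, there is no level arc. If $W_j$ has a simple zero, there is a regular level arc with $\lambda=N$. If $j\le2$ and $W_j$ has a zero, there is a regular level arc.
\end{lemma}

\begin{proof}
If $W_j$ has no zero, then $j\ne2$. So $|W|\asymp r^{-N}$ with $N\ne0$, and there is no level arc. At a simple zero, apply the implicit function theorem to $r^NW=0$. If $j=2$, apply it to $W=W_2(\theta_*)$ at a point where $W_2'(\theta_*)\ne0$.

Finally let $j=1$ and $W_1(\theta_*)=0$. Choose $c$ so that $c-W_2(\theta_*)$ has the sign of $W_1$ just to the right of $\theta_*$. The equation $u(W-c)=W_1+u(W_2-c)+O(u^2)=0$ has an analytic solution $u(\theta)\sim W_1(\theta)/(c-W_2(\theta_*))$. Just to the right of $\theta_*$ we have $u>0$ and $u'\ne0$. The inverse function is therefore a level arc on which $W_\theta\ne0$.
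\end{proof}

Corollary \ref{cor} follows from this lemma and Theorem \ref{main}. The lemma also shows that $j\ge3$ in case (IV).

\step{Step 4: One iterate near an arc.}
We measure distances in the flat coordinates $(\theta,\log r)$. Write $DW=(W_\theta,rW_r)$ for the gradient and $\delta=|\Delta\theta|+|\Delta r|/r$ for the size of a step. By \eqref{mid}, $\delta\asymp r^{-1}|DW(\bar z)|$. If $z'$ is at distance $O(\delta)$ from $\bar z$, then \eqref{symbol} gives $DW(z')-DW(\bar z)=O(r^{-N}\delta)=o(|DW(\bar z)|)$. Hence
\begin{equation}\label{delta}
\delta\asymp r^{-1}|DW(z')|=O(r^{-1-N})\qquad\text{for every such }z'.
\end{equation}

Given an arc $\tau$, put $y=\theta-\tau(r)$, $\bar y=\bar\theta-\tau(\bar r)$ and $\widetilde W(y,r)=W(\tau(r)+y,r)$. Since $\tau^{(l)}=O(r^{-l})$, the function $\widetilde W$ also satisfies \eqref{symbol}. Expanding $\tau$ about $\bar r$ in \eqref{mid} gives
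\begin{equation}\label{shear}
\Delta r=-\widetilde W_y(\bar y,\bar r),\qquad
\Delta y=\widetilde W_r(\bar y,\bar r)+O\bigl(|\Delta r/r|^3\bigr),\qquad
\bar y=y+\tfrac12\Delta y+O\bigl(|\Delta r/r|^2\bigr).
\end{equation}

\section{Unbounded solutions along a regular level arc}

\noindent\textbf{Proof of Theorem \ref{main} in case (III).}
Let $\tau$ be a regular level arc and put $g(r)=\widetilde W_y(0,r)$. This is a Puiseux series, so $g\sim\gamma r^{-\lambda}$ and $rg'/g\to-\lambda$, with $\lambda\ge N\ge-1/2$. Passing to $\PP^{-1}$ if necessary, we assume $\gamma<0$. Choose $\sigma$ with
\[
\lambda+\tfrac12<\sigma<\lambda+1,\qquad \lambda+\sigma\ne0,
\]
and put $Y=r^\sigma y$.

\step{Step 1: The map in a tube.}
We have $\widetilde W_r(0,r)=0$ and $N+\sigma>\lambda$. So Taylor's formula gives, uniformly for $|Y|\le2$,
\[
\widetilde W_y=g\,(1+o(1)),\qquad
\widetilde W_r=g'y+O(r^{-N-1}y^2)=\frac{|g|}r\bigl(\lambda y+o(r^{-\sigma})\bigr).
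\]
For a point with $|Y|\le1$, \eqref{delta} now gives $\delta=O(r^{-1-\lambda})=o(r^{-\sigma})$. Thus $\bar y=y+o(r^{-\sigma})$, and \eqref{shear} yields
\begin{equation}\label{tube}
\Delta r=|g|\,(1+o(1)),\qquad \Delta Y=\frac{|g|}r\bigl((\lambda+\sigma)Y+o(1)\bigr).
\end{equation}
Fix $r_0$ so large that the following hold for $r\ge r_0$ and $|Y|\le1$: $\Delta r\ge|g|/2$, $|\Delta Y|<1/2$, and $\Delta Y$ has the sign of $(\lambda+\sigma)Y$ whenever $|Y|\ge1/2$.

\step{Step 2: An orbit that stays in the tube.}
If $\lambda+\sigma<0$, the tube $|Y|\le1$ is forward invariant. If $\lambda+\sigma>0$, consider the orbits $(Y_k,r_k)$ starting at height $r_0$. Let $S_\pm$ be the set of $Y_0\in(-1,1)$ for which there is $k\ge0$ with $|Y_0|,\dots,|Y_k|<1$ and $\pm Y_k>1/2$. These two sets are open and nonempty. They are disjoint, because once $|Y|>1/2$ it increases until the orbit leaves the tube. Some $Y_0$ therefore belongs to neither set, and by induction its orbit has $|Y_k|\le1/2$ for all $k$.

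In both cases there is an orbit on which \eqref{tube} holds forever. Then $r_k\to\infty$ and $\Delta(r^{1+\lambda})\to(1+\lambda)|\gamma|$. The $k$-th iterate corresponds to the time $2\pi nk+O(1)$, which gives the stated growth of $E$. \qed

\section{Bounded solutions in the absence of level arcs}

We use Moser's small twist theorem \cite{Mos}; see also \cite{O99,O01}.

\begin{theorem}[Moser]\label{moser}
There are $l\in\mathbb N$ and $\varepsilon_0>0$ with the following property. Let $\beta\in\mathbb R$ and $0<\eta<1$. Let
\[
(\phi,\rho)\mapsto\bigl(\phi+\beta+\eta\rho+\eta g_1(\phi,\rho),\ \rho+\eta g_2(\phi,\rho)\bigr)
\]
be a smooth embedding of $\T\times[1,2]$ under which every essential closed curve meets its image. If $\|g_1\|_{C^l}+\|g_2\|_{C^l}<\varepsilon_0$, it has an essential invariant curve.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{main} in case (II).}
By Lemma \ref{arcs}, either $j=1$ and $W_1$ has no zero, or $j\ge3$.

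The first case is Liu's \cite{Liu}. We may assume $W_1>0$. Put $\phi=\kappa\int_0^\theta W_1^{-2}$, with $\kappa$ chosen so that $\phi$ has period $2\pi$, and put $\eta\rho=\kappa u/(2W_1)$. Then \eqref{mid} gives $\Delta\phi=\eta\rho+O(\eta^2)$ and $\Delta\rho=O(\eta^2)$ in $C^l$, and Theorem \ref{moser} applies.

Now let $j\ge3$, so that $W=O(u)$. An arc of zeros of $W$ or of $|DW|^2$ would be a level arc. By (P), and after passing to $\PP^{-1}$ if necessary, there is $L$ such that
\begin{equation}\label{loj}
W\ge u^L,\qquad |DW|\ge u^L\qquad\text{for large }r .
\end{equation}

\step{Step 1: An approximating flow.}
We use the formal interpolating vector field, as in \cite{Tak,GV}. Let $\mathcal R$ be the ring of formal power series in $u$ with coefficients analytic on $\T$. In the coordinates $(\theta,\log r)$, the displacement $\xi=\PP-\mathrm{id}$ has components in $u^j\mathcal R$. By Taylor's formula, $\Delta$ maps $u^k\mathcal R$ into $u^k(\xi_1\mathcal R+\xi_2\mathcal R)$. Hence
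\[
X=\log\PP^*=\sum_{k\ge1}\frac{(-1)^{k-1}}k\Delta^k
\]
is a formal vector field with time-one map $\PP$, and $X=(I+O(u))\xi$. Here $O(u)$ denotes a matrix with entries in $u\mathcal R$. By \eqref{mid} we also have $\xi=(I+O(u))X_W$, where $X_W$ is the Hamiltonian field of $W$. Applying the same series to the form $r\,d\theta$ and using \eqref{exact}, we see that the Lie derivative $\mathcal L_X(r\,d\theta)$ is exact. Thus $X$ has a formal Hamiltonian in $u\mathcal R$.

Let $K\ge L+3$ be an integer, to be fixed at the end. Truncating the formal Hamiltonian gives a function $H$, analytic at infinity, whose flow $\varphi^t$ satisfies
\begin{equation}\label{approx}
\PP=\varphi^1+O(u^K),\qquad |DH-DW|=O(u)|DW|+O(u^{K-2})=o(|DW|).
\end{equation}
The first remainder is analytic at infinity, so its derivatives obey the same bound. Constants below may depend on $K$, but \emph{exponents do not}.

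\step{Step 2: A closed level curve with twist.}
Fix $r_0$ so large that $|DH-DW|\le|DW|/2$ and \eqref{loj} hold for $r\ge r_0$. Follow a descending gradient line of $W$ from a point where $W<\min_{r=r_0}W$. It stays in $r>r_0$. Since there are no critical points, $r$ is unbounded on it. Along this line $1/2\le dH/dW\le2$, and both functions tend to $0$ at infinity. Hence $W/2\le H\le2W$, and
\begin{equation}\label{Hu}
u^L/2\le H\le Cu\qquad\text{for large }r .
\end{equation}
For small $h>0$, the set $\{H=h,\ r>r_0\}$ is therefore compact and regular. It is a single essential circle, because a contractible component, or two essential ones, would enclose a critical point of $H$.

Let $T(h)$ be the period of the flow on this circle, and let $\omega=2\pi/T$. Since $\dot\theta\to0$ at infinity, $\omega(h)\to0$ as $h\to0$. By \eqref{Hu},
\[
\int_h^{2h}T=\operatorname{area}\{h\le H\le2h\}\le Ch^{-2}.
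\]
So there are arbitrarily small $h_1$ with $\omega(h_1)\ge ch_1^3$. Let $h_2<h_1$ be the largest point where $\omega=\omega(h_1)/2$. The mean value theorem on $[h_2,h_1]$ gives arbitrarily small $\varepsilon$ with
\begin{equation}\label{twist}
\omega(\varepsilon)\ge c\varepsilon^3,\qquad \omega'(\varepsilon)\ge c\varepsilon^2 .
\end{equation}

\step{Step 3: Polynomial bounds for action-angle variables.}
We work in the coordinates $(\theta,r)$ on $\{\varepsilon/2\le H\le2\varepsilon\}$, where $c\varepsilon\le u\le C\varepsilon^{1/L}$. Call a function \emph{tame} if it and each of its derivatives is $O(\varepsilon^{-M})$, with $M$ depending on the order of the derivative but not on $K$.

By \eqref{loj} and \eqref{approx}, $|\nabla H|\ge c\varepsilon^{L+2}$. So $X_H$ and $Z=\nabla H/|\nabla H|^2$ are tame. Their bracket annihilates $H$, so $[X_H,Z]=\kappa X_H$ with $\kappa$ tame. Let $\zeta(h)$ be an integral curve of $Z$ with $H(\zeta(h))=h$, and put $\Xi(t,h)=\varphi^t(\zeta(h))$. Then
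\[
\partial_t\Xi=X_H\circ\Xi,\qquad \partial_h\Xi=Z\circ\Xi+\chi\,X_H\circ\Xi,\qquad \chi(t,h)=-\int_0^t\kappa(\Xi(s,h))\,ds .
\]
Indeed, the second formula holds with some $\chi$ because $H\circ\Xi=h$, and $\chi$ is found by equating mixed derivatives. Induction on the order of differentiation shows that $\Xi$ and $\chi$ are tame for $|t|\le C\varepsilon^{-3}$.

Differentiating $\Xi(T(h),h)=\zeta(h)$ gives $T'(h)=-\chi(T(h),h)$. Together with \eqref{twist}, this shows that on some interval $|h-\varepsilon|\le\varepsilon^M$ the period is at most $2T(\varepsilon)$, $T$ and $\omega$ are tame, and $\omega'\ge c\varepsilon^2/2$. Put $\eta=\varepsilon^{M+3}$, and define $h(\rho)$ for $0\le\rho\le3$ by $\omega(h)=\omega(\varepsilon)+\eta\rho$. The chart
\[
(\phi,\rho)\longmapsto\Xi\bigl(\phi/\omega(h(\rho)),\,h(\rho)\bigr)
\]
of $\T\times[0,3]$ is tame. Its Jacobian is $\pm\eta/(\omega\omega')$, so its inverse is tame too. In this chart $\varphi^1(\phi,\rho)=(\phi+\omega(\varepsilon)+\eta\rho,\rho)$.

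\step{Step 4: The invariant curves.}
By \eqref{approx}, $\PP$ and $\varphi^1$ differ by $O(\varepsilon^{(K-2)/L})$ in $C^l$ in the coordinates $(\theta,r)$. On $\T\times[1,2]$ in the new chart they therefore differ by $O(\varepsilon^{(K-2)/L-M'})$, where $M'$ does not depend on $K$. Fix $K$ so large that this is $o(\eta)$. Theorem \ref{moser} gives an invariant curve for every small $\varepsilon$ satisfying \eqref{twist}. These curves tend to infinity as $\varepsilon\to0$. \qed

\section{Solutions in the presence of singular level arcs only}

In this section case (IV) holds. Then $N\ge1/2$ and $W\to0$ at infinity. By (P), for large $r$ every zero of $W$ is a critical point of $W$.

\begin{lemma}\label{glaeser}
If $z'$ is at distance $O(\delta)$ from $\bar z$, then $\delta^2\le Cr^{-2-N}|W(z')|$. Moreover,
\begin{equation}\label{cubic}
|\Delta W|\le Cr^{-3}\delta\,|W(z)| .
\end{equation}
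\end{lemma}

\begin{proof}
We first prove an inequality of Glaeser's type \cite{Gla}. On the unit ball around $z'$, the first and second derivatives of $W$ are bounded by $M=Cr^{-N}$. Suppose $W(z')>0$ and $G=|DW(z')|>0$. Move from $z'$ in the direction $-DW(z')$ for a distance $G/(2M)$. The directional derivative stays below $-G/2$, so we meet no critical point, and hence no zero. Therefore $G^2\le4M|W(z')|$. The case $W(z')<0$ is symmetric, and $G=0$ if $W(z')=0$. With \eqref{delta}, this proves the first claim.

Now expand $W(\PP(z))-W(z)$ about $\bar z$. The linear term vanishes by \eqref{mid}, and the quadratic terms cancel. So $|\Delta W|\le Cr^{-N}\delta^3\le Cr^{-2-2N}\delta\,|W(z)|$.
\end{proof}

\begin{lemma}\label{cross}
Let $(\theta_k,r_k)$ be an orbit on the universal cover with $r_k\to\infty$, and let $\tau$ be any arc. Then $\theta_k-\tau(r_k)$ eventually has a constant nonzero sign.
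\end{lemma}

\begin{proof}
If $W\equiv0$ on the arc, the arc consists of fixed points, and \eqref{delta} gives $|\Delta y|=O(r^{-1-N})|y|$. So the sign of $y$ does not change.

Otherwise $w(r)=\widetilde W(0,r)$ is a nonzero Puiseux series tending to $0$, so $|w'|\asymp|w|/r$. Consider a step with $y(y+\Delta y)\le0$. By \eqref{shear}, $|\bar y|\le|\Delta y|+O(\delta^2)=O(\delta)$. Lemma \ref{glaeser} at $z'=(\tau(\bar r),\bar r)$ gives $\delta^2=o(|w'|)$. Using \eqref{shear} again,
\[
\Delta y=w'(\bar r)+O(r^{-1-N}|\bar y|)+O(\delta^3)=w'(\bar r)(1+o(1))+o(|\Delta y|).
\]
So $\Delta y$ has the sign of $w'$. For large $r$, the arc can thus be touched or crossed in one direction only.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main} in case (IV).}

\step{Step 1: No solution escapes.}
Suppose that $r_k\to\infty$ along a forward orbit $z_k=(\theta_k,r_k)$. Backward orbits are treated by passing to $\PP^{-1}$. The orbit cannot cross a singular level arc or any of its $2\pi$-translates, so $\theta_k$ is bounded.

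The functions $\Delta\theta$ and $u^2\Delta r$ are analytic at infinity. By (P), each either vanishes identically or vanishes on finitely many arcs in any bounded range of $\theta$. By Lemma \ref{cross}, the orbit eventually stays between two consecutive such arcs. Thus $\theta_k$ and $r_k$ are eventually monotone, and $\sum_kr_k^{-3}\delta_k<\infty$.

The points $z_k$ are not fixed, so $W(z_k)\ne0$ for large $k$. By \eqref{cubic}, $\log|W(z_k)|$ converges to a finite limit. This contradicts $W(z_k)\to0$.

\step{Step 2: The bound is not uniform.}
Along a singular level arc write $\widetilde W=y^dG(y,r)$, with $d\ge2$ and $G(0,\cdot)\not\equiv0$. Fix $R$ so that the Puiseux series $G(0,r)$ has no zero for $r\ge R$, and let $R'>R$ be arbitrary. For $R\le r\le R'$ and small $y\neq0$, \eqref{delta} and \eqref{shear} give
\[
\Delta r=-d\,G(0,r)\,y^{d-1}(1+O(y)),\qquad \Delta y=O(|y|^d).
\]
So $\Delta r$ has a fixed sign on each side of the arc, and $|\Delta\log|y||\le C|\Delta r|$. Start at height $R$ with $y\ne0$ small enough. Under $\PP$ or $\PP^{-1}$, $r$ increases until it exceeds $R'$, while $|y|$ changes only by a bounded factor. Since $R'$ is arbitrary, the solutions are not uniformly bounded.

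The last assertion of Theorem \ref{main} follows because (I) and (IV) both give an unbounded set of $2\pi n$-periodic solutions. \qed

\section{Applications}

\subsection{Multiple zeros: proof of Theorem \ref{examples}}

Here $a=4$, $b=1$, $n=3$ and $m=4$. Let $G$ and $H$ be trigonometric polynomials with frequencies among $6,10,14,\dots$ and among $3,5,7,\dots$, respectively. Put
\[
F=G+H,\qquad f=(G''+G)+(H''+4H).
\]

\step{Step 1: The coefficient $W_3$.}
Fix $\theta_*$ and write $\psi$ for $\psi(t-\theta_*)$. Let $t_0=\theta_*<t_1<\cdots$ be its zeros. Let $q=4$ where $\psi>0$ and $q=1$ where $\psi<0$.

The equation $X''+qX=f$ has a solution with $(X,X')=(F,F')$ at every $t_i$. To see this for the force $G''+G$, take $X=G$ where $\psi<0$. Across an interval where $\psi>0$, which has length $\pi/2$, every solution reverses $(X,X')$, as does $G$. The force $H''+4H$ is treated in the same way, with the two kinds of interval exchanged.

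Write $x=X+\alpha\psi+\beta\psi'$ and $x'=X'+\alpha\psi'+\beta\psi''$. Then \eqref{eq} becomes
\[
\alpha'=-Q\psi',\qquad \beta'=Q\psi,
\]
where $Q=3|x|$ if $x\psi<0$ and $Q=0$ otherwise. For bounded $\beta$ and large $\alpha$, these variables change only on an interval of length $O(1/\alpha)$ next to each $t_i$. Using the values of $\alpha,\beta$ on arrival, put
\[
e_i=(-1)^i,\qquad x_i=F(t_i)+e_i\beta,\qquad v_i=\alpha+e_iF'(t_i).
\]
On that interval $x$ is close to $x_i+e_iv_i(t-t_i)$. Integrating in the variable $v_i(t-t_i)$, we find that $\alpha$ and $\beta$ change by
\begin{equation}\label{kick}
-\frac{3e_ix_i^2}{2v_i}\bigl(1+O(x_i\alpha^{-2})\bigr)\qquad\text{and}\qquad-\frac{x_i^3}{2v_i^2}\bigl(1+O(x_i\alpha^{-2})\bigr).
\end{equation}
The coefficients of $\alpha^{-2}$ in these relative errors depend only on $e_i$, $x_i$ and $f(t_i)$.

Let $\Delta\alpha$ and $\Delta\beta$ be the total changes at $t_0,\dots,t_7$. The zero of $x$ near $t_0$ is $\theta=\theta_*-x_0/\alpha+O(\alpha^{-2})$, and the velocity there is $v=v_0+O(\alpha^{-1})$. The remainders are analytic in $(\beta,1/\alpha)$, so
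\begin{equation}\label{convert}
\Delta v=(1+o(1))\Delta\alpha+O(\Delta\beta/\alpha),\qquad
\Delta\theta=-(1+o(1))\Delta\beta/\alpha+O(\Delta\alpha/\alpha^2).
\end{equation}

Modulo $2\pi$, both the even-numbered and the odd-numbered $t_i$ run through the four points $\theta_*+k\pi/2$. A subscript $k$ will denote evaluation at such a point. For $\beta=0$, \eqref{kick} gives $\Delta\alpha=O(\alpha^{-2})$ and $\Delta\beta=-\alpha^{-2}\sum_kF_k^3+O(\alpha^{-3})$. By \eqref{convert} and \eqref{mid}, $W_1\equiv W_2\equiv0$ and $W_3(\theta_*)=-2^{-1/2}\sum_kF_k^3$. That is,
\begin{equation}\label{W3}
W_3(\theta)=-3\sqrt2\,G(\theta)\bigl(H(\theta)^2-H(\theta+\pi/2)^2\bigr).
\end{equation}

\step{Step 2: The first example.}
Take $G=-\frac1{35}\cos6t$ and $H=-\frac15\cos3t$. Then $f=\cos3t+\cos6t$ and $W_3=\frac{3\sqrt2}{875}\cos^26\theta$. Let $\theta_*$ be a zero of $\cos6\theta$. By \eqref{kick},
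\[
\Delta\beta=-\tfrac12\sum_ix_i^3v_i^{-2}+B\alpha^{-4}+O(\alpha^{-5}).
\]
Here $x_i,v_i$ are computed from the initial $\alpha,\beta$, and $B$ depends only on $\beta$ and the numbers $F(t_i)$, $f(t_i)$. These data do not change if $G$ is replaced by $0$. But then $\Delta\beta=0$, because all large solutions are $6\pi$-periodic for $f=\cos3t$ (by \cite[Lemma 6.1]{LL}, or by Step 1 of Section 6.2). Subtracting, we get
\[
\Delta\beta=-\tfrac12\sum_{k,\pm}(H_k\pm\beta)^3\Bigl(\mp2G_k'\alpha^{-3}+3(2G_k'H_k'+G_k'^2)\alpha^{-4}\Bigr)+O(\alpha^{-5}).
\]
We have $H_k^2=\frac1{50}$, $\sum H_k=0$, $G_k'=(-1)^kG_0'$ and $\sum G_k'H_kH_k'=-\frac{36}{875}$. Therefore
\[
\Delta\beta=\tfrac{216}{875}\bigl(\tfrac1{50}+3\beta^2\bigr)\alpha^{-4}+O(\alpha^{-5})>0 .
\]

Since $W_3''(\theta_*)>0$, the function $W(\cdot,r)$ has a unique minimum near $\theta_*$, at a point $\tau(r)=\theta_*+O(u)$. The step with midpoint $(\tau(r),r)$ has bounded $\beta$ and $\Delta v=0$. By \eqref{convert}, it has $W_r=\Delta\theta<0$. So $W(\tau(r),r)$ decreases to $0$, and is positive. Thus $W>0$ for large $r$, and case (II) holds.

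\step{Step 3: The second example.}
Take $G=-\cos6t$ and $H=2G\cos3t$. Then $f=5\cos3t+35\cos6t+77\cos9t$ and $W_3=12\sqrt2\cos^46\theta$. At a zero $\theta_*$ of $\cos6\theta$, all $F_k$ vanish, and the four numbers $F_k'$ are $\pm G_0'(1\pm\sqrt2)$. For fixed large $\alpha$ and $\beta\to0$, \eqref{kick} gives $\Delta\beta=O(\beta^3)$ and
\[
\Delta\alpha=-\tfrac32\beta^2\sum_k\Bigl(\frac1{\alpha+F_k'}-\frac1{\alpha-F_k'}\Bigr)+O(\beta^3)=O(\beta^3).
\]
So $\PP-\mathrm{id}$ vanishes to third order on the line $\theta=\theta_*$, and $W$ vanishes there to fourth order. Hence $W/(u\cos^46\theta)$ is analytic at infinity, and equals $12\sqrt2$ at $u=0$. The level arcs are therefore exactly these lines, and they are singular. \qed

\subsection{Harmonic forcing: proof of Theorem \ref{harm}}

After rescaling $t$ and $x$ we may take $k=1$, $a=\mu^{-2}$ and $b=\nu^{-2}$. Put
\[
A=\tfrac\pi2(\mu+1),\quad B=\tfrac\pi2(\nu+1),\quad \Sigma=A+B,\quad U=\frac{\sin A}{a-1},\quad V=\frac{\sin B}{b-1},
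\]
where $U=\pi/4$ if $a=1$, and likewise for $V$. When the denominators are nonzero, put
\[
w_*=\frac{Ue^{i\Sigma}+V}{\sin\Sigma},\qquad L_*=\frac{U\cos A\,e^{2i\Sigma}+V\cos B}{\sin2\Sigma},\qquad
\Theta=(a-b)U^2V^2\,\frac{U^2+V^2+4UV\cos\Sigma}{\sin3\Sigma\,\cos\Sigma}.
\]
Let $D_m=\im w_*^m$ for $m=2,3,4$, and let
\begin{align*}
D_5&=\im\bigl((30-3a-3b)w_*^5+15e^{iA}w_*^4-20L_*w_*^3\bigr),\\
D_6&=\im\bigl((a+b-10)w_*^6-6e^{iA}w_*^5+10L_*w_*^4\bigr).
\end{align*}
We shall prove the following, where $\phi$ is a translate of $\theta$ and $\varrho=\sqrt{2r}$. Up to terms of higher order in $1/\varrho$,
\begin{equation}\label{lead}
\frac W{a-b}=\begin{cases}
\frac{(-1)^m}{2(m-1)}D_m\,\varrho^{2-m}\cos m\phi,& m=2,3,4,\\[2pt]
-\frac1{192}D_5\,\varrho^{-3}\cos5\phi,& m=5,\\[2pt]
-\frac1{80}(D_6\cos6\phi+20\Theta)\,\varrho^{-4},& m=6,\\[2pt]
-\frac m{24}\Theta\,\varrho^{-4},& m\ge7.
\end{cases}
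\end{equation}
The coefficients $W_j$ are continuous in $\mu$ on the line $\mu+\nu=2n/m$. So in proving \eqref{lead} we may assume $a,b\ne1$.

As a check, for $a=4$, $b=1$, $k=1$, formula \eqref{lead} gives $[P_3]=-\frac{(3\pi+2)(3\pi+4)}{1728}\cos4\theta$. This agrees with the coefficient $-0.08875874269$ computed numerically in \cite{LL}.

\step{Step 1: Two isochronous flows.}
With $c=1/(a-1)$, a positive piece of a solution has the form $x=c\cos t+\mu\sqrt{2I}\sin((t-\vartheta)/\mu)$. Let it start at the upward zero $(\theta,r)$, and put $Z=i\sqrt{2r}\,e^{i\theta}$. The conditions at this zero give $d\vartheta\wedge dI=d\theta\wedge dr$ and
\[
I=\tfrac12|Z-c|^2-\tfrac c4\operatorname{Re}(Z/\bar Z)+\tfrac c4 .
\]
The function $-x(t-\pi)$ has the same form, with $\vartheta+2A$ in place of $\vartheta$. Its next piece is positive and solves the equation with $b$ in place of $a$. Hence, on the cylinder, the map between consecutive upward zeros is the flow of $I$ for time $2A$, followed by the analogous flow for $b$ for time $2B$.

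Both flows are conjugate to a rotation with unit speed. If $\mu\geq3$ is odd and $\nu\neq1$, the first map is the identity and the second has order $m$. The same holds with $\mu$ and $\nu$ exchanged. This proves part (1).

\step{Step 2: Averaging.}
Let $m\ge2$. Let $c(s)=1/\kappa(s)$, where $\kappa$ is $2\Sigma$-periodic and equals $a-1$ on $(-A,A)$ and $b-1$ on $(A,A+2B)$. A function or form has \emph{weight} $k$ if the shift of $s$ by $2\Sigma$ multiplies it by $e^{2ik\Sigma}$. Write $\oint$ for the integral over $m$ periods. If $m\nmid k$, a form of weight $k$ has $\oint=0$ and has a unique primitive of weight $k$. We always use that primitive.

Put $\ell=e^{is}$, $dw=c\,d\ell$ and $dL=\ell\,dw$. Reflection about $s=0$ and about $s=\Sigma$ gives $\im w(A)=U$ and $\im(e^{-i\Sigma}w(A))=-V$. Thus $w(A)=w_*$. In the same way $L(A)=L_*$ when $m\geq3$.

The canonical change $Z=\ell(\xi+\bar w)$, with $\xi=\varrho e^{i\phi}$, leaves the Hamiltonian $h$ given by
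\[
h\,ds=-\frac14\im\Bigl(\frac{\xi+\bar w}{\bar\xi+w}\,dL\Bigr),\qquad
\frac{\xi+\bar w}{\bar\xi+w}=\frac{\bar w}\varrho e^{i\phi}+\Bigl(1-\frac{|w|^2}{\varrho^2}\Bigr)\sum_{k\ge2}\Bigl(-\frac w\varrho\Bigr)^{k-2}e^{ik\phi}.
\]
The coefficient of $e^{ik\phi}$ has weight $k$. Say that a term in $\varrho^{2-j}$ has order $j$. The Poisson bracket adds orders, and the part of $h$ of order $2$ does not depend on $\varrho$. By the Campbell--Hausdorff formula, up to order $6$ the map $\PP$ is the time-one map of
\[
\oint h\,ds+\frac12\oint\Bigl\{h,\int^sh\Bigr\}\,ds .
\]
The second term starts at order $5$. Only the harmonics with $m\mid k$ survive integration.

For $m\le6$, the first nonconstant harmonic is $-\frac14\im(J_me^{im\phi})\varrho^{2-m}$. We use
\[
\{\varrho^{2-k}e^{ik\phi},\varrho^{2-l}e^{il\phi}\}=2i(k-l)\varrho^{2-k-l}e^{i(k+l)\phi}.
\]
This gives $J_m=(-1)^m\oint w^{m-2}dL$ for $m\le4$, and
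\[
J_5=-\oint w^3dL-\tfrac18\oint L^2dw,\qquad J_6=\oint w^4dL+\tfrac12\oint wL^2dw .
\]
Between switching points, $L$ is a quadratic function of $w$ with $dL/dw=\ell$ and $d\ell/dw=\kappa$. Repeated integration by parts leaves only the jumps of $\kappa$:
\begin{align*}
\oint w^{m-2}dL&=-\frac{2i(a-b)}{m-1}\im w_*^m,\\
\oint w^{m-5}L^2dw&=2im(a-b)\im\Bigl(\frac{2L_*w_*^{m-2}}{(m-2)!}-\frac{6e^{iA}w_*^{m-1}}{(m-1)!}+\frac{6(a+b-2)w_*^m}{m!}\Bigr)\quad(m=5,6).
\end{align*}
These formulas give the cosine terms in \eqref{lead}.

\step{Step 3: The twist.}
No term independent of $\phi$ occurs below order $6$. For $m\ge6$, the term of order $6$ independent of $\phi$ comes from the brackets of the harmonics $k$ and $-k$, for $k=1,2,3$. It equals $\mathcal T/(32\varrho^4)$, where
\[
\mathcal T=\im\oint\bigl(\bar M_1\,dM_1+3\bar M_3\,dM_3-4\bar L\,dM_2\bigr),
\]
with $dM_1=\bar w\,dL$, $dM_2=|w|^2dL$ and $dM_3=w\,dL$. Between switching points $\kappa\bar w-\bar\ell$ is constant, and local primitives are
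\begin{align*}
L^0&=w\ell-\tfrac12\kappa w^2,& M_1^0&=|w|^2\ell-\tfrac12w^2(\kappa\bar w-\bar\ell),\\
M_3^0&=\tfrac12w^2\ell-\tfrac16\kappa w^3,& M_2^0&=\tfrac12w^2\bar w\ell-\tfrac16w^3(\kappa\bar w-\bar\ell).
\end{align*}
Write $M=M^0+M^1$, where $M^1$ is a step function. Let $[\cdot]$ denote the jump, and $\langle\cdot\rangle$ the mean of the one-sided limits, at a switching point. For two of our functions $M,M'$ of the same weight, summation by parts gives
\begin{equation}\label{parts}
\oint\bar M\,dM'=\oint\bar M^0dM'+\sum\langle M'^0\rangle[\bar M^0]-\sum\langle M'^1\rangle[\bar M^1].
\end{equation}
Write $w_*=Re^{i\sigma}$, so that $U=R\sin\sigma$ and $V=R\sin(\Sigma-\sigma)$. Put
\[
\Gamma_k=\frac{\sin k\sigma\,\sin k(\Sigma-\sigma)}{\sin k\Sigma},\qquad \zeta=\ell\bar w .
\]
The function $\zeta$ is periodic and satisfies $\dot\zeta=i(\zeta-c)$. We compute the contributions to $\mathcal T$ of the three terms in \eqref{parts}.

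The first terms add up to
\[
\oint\operatorname{Re}\bigl(\zeta^3\bar\zeta+\tfrac c2(\zeta^3-3\zeta^2\bar\zeta)\bigr)ds=\tfrac12\oint d\im(\zeta^3\bar\zeta)=0 .
\]

The second terms give $(-\frac14-\frac14+\frac23)[\kappa]R^4\im\zeta$ at each switching point. At $s=A$ we have $[\kappa]=b-a$ and $\im\zeta=(a-b)R^2\Gamma_1$, and both signs reverse at $s=-A$. Each switching point thus contributes $-\frac16(a-b)^2R^6\Gamma_1$.

For the third terms, consider a step function of weight $k$ with the reflection symmetries and with jump $e^{ik\sigma}$ at $s=A$. Its values on the two sides of $A$ are $-\sin k(\Sigma-\sigma)/\sin k\Sigma$ and $e^{ik\Sigma}\sin k\sigma/\sin k\Sigma$. So it contributes $-\Gamma_k$ at each switching point. The jumps of $M_1^1$, $L^1$, $M_2^1$, $M_3^1$ are $(b-a)e^{ik\sigma}$ times $R^3/2$, $R^2/2$, $R^4/6$, $R^3/6$, respectively. Each switching point thus contributes $-(a-b)^2R^6(\frac14\Gamma_1+\frac1{12}\Gamma_3-\frac13\Gamma_2)$.

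There are $2m$ switching points, so
\[
\mathcal T=-\tfrac m6(a-b)^2R^6(5\Gamma_1-4\Gamma_2+\Gamma_3).
\]
Since $2\Gamma_k\sin k\Sigma=\cos k(2\sigma-\Sigma)-\cos k\Sigma$, the last factor is a cubic in $\cos(2\sigma-\Sigma)$. Its leading coefficient is $2/\sin3\Sigma$, and its roots are $\cos\Sigma$, $\cos\Sigma$ and $\cos2\Sigma/\cos\Sigma$. Factoring it gives $\mathcal T=-\frac{4m}3(a-b)\Theta$. This completes the proof of \eqref{lead}.

\step{Step 4: Part (2).}
Assume that the hypothesis of part (1) fails. If $m=1$, then by \eqref{W1} $W_1$ is a first harmonic of amplitude $2\sqrt2\,|U+V\cos\Sigma|$. This is nonzero because $a\ne b$. If $m\ge2$, then $UV\ne0$. In particular $D_2=\pm2UV\ne0$ when $m=2$.

Corollary \ref{cor} and \eqref{lead} now give:
\begin{itemize}
\item escape if $m\le2$, if $3\le m\le5$ and $D_m\ne0$, or if $m=6$ and $|D_6|>20|\Theta|$;
\item uniform boundedness if $m=6$ and $|D_6|<20|\Theta|$, or if $m\ge7$ and $\Theta\ne0$.
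\end{itemize}

On the line $\mu+\nu=2n/m$, the quantities $D_m$ and $\Theta$ are meromorphic in $\mu$. To see that the excluded equalities hold at only finitely many points of $0\le\mu\le2n/m$, it suffices to show that they are not identities. Let $\mu\to+\infty$ along this line. Then $a,b\to0$, $w_*=-e^{iA}+o(1)$ and $L_*=-\frac12e^{2iA}+o(1)$. So $\Theta\to0$, while $D_m=c_m\sin mA+o(1)$ with $c_m\ne0$. Finally $\Theta\not\equiv0$, since $U^2+V^2+4UV\cos\Sigma\to\sin^2\Sigma$ along $A\in\pi\mathbb Z$.

\step{Step 5: Part (3).}
Let $\mu,\nu$ be rational. Suppose that $D_m=0$ with $m\in\{3,4\}$, or that $\Theta=0$ with $m\ge7$. Then $U/V$ is algebraic. Since $\pi$ is transcendental, $\mu,\nu\ne1$. The number $p=(b-1)/(a-1)$ is rational and different from $0$ and $1$, and
\begin{equation}\label{cot}
\sin\Sigma\cot A-\cos\Sigma=\frac{\sin B}{\sin A}=p\,\frac VU .
\end{equation}
With $a,b$ held fixed, the equations are unchanged by $A\mapsto A+\pi$ and by $(A,B)\mapsto(-A,-B)$. So for $m=3,4$ we may take $\Sigma=\pi/m$. Recall that a rational value of $\cos2A$ must be one of $0,\pm\frac12,\pm1$.

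For $m=3$, $D_3=4UV(U+V)$, so \eqref{cot} gives $\cot A=(1-2p)/\sqrt3$. Then $\cos2A$ is rational. This forces $p\in\{-1,2,\frac12\}$ and $\mu,\nu\in\frac13\mathbb Z$. But then $a-1$ and $b-1$ lie in $\{8,\frac54,-\frac7{16}\}\cup(-1,-\frac{16}{25}]$, and neither equals $-\frac78$. No two such numbers have ratio $-1$ or $2$.

For $m=4$, $D_4=8UV(U+\sqrt2V)(V+\sqrt2U)$. By symmetry we may assume $U=-\sqrt2V$. Then $\cot A=1-p$ is rational, which forces $p=2$ and $\mu\in\frac12+\mathbb Z$. So $b=2a-1$ is $7$ or negative, and is not the square of a rational number.

For $m\ge7$ the equation is
\[
p^2\sin^2A+\sin^2B+4p\sin A\sin B\cos\Sigma=0 .
\]
This is a relation over $\mathbb Q$ between the roots of unity $e^{2iA}$ and $e^{2iB}$. By Galois conjugation we may replace $\Sigma/\pi$, modulo $1$, by any reduced fraction with denominator $m$. If $m\ne10$, there is such a fraction in $(\frac13,\frac23)$, with numerator $(m-1)/2$, $m/2-1$ or $m/2-2$. Then $|\cos\Sigma|<\frac12$, and the quadratic form is positive definite. This is a contradiction.

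If $m=10$, take $\Sigma=\pi/10$. Then $V/U=-2\cos\Sigma\pm2\cos2\Sigma$, and \eqref{cot} becomes
\[
\cot A=(1-2p)\cot\Sigma\pm p(3+\sqrt5).
\]
Hence $e^{2iA}$ lies in $\mathbb Q(e^{i\pi/10})$, and $A\in\frac\pi{20}\mathbb Z$. Adding the conjugate of this equation under $e^{i\pi/10}\mapsto-e^{i\pi/10}$ gives $\cot A-\cot11A=\pm2p(3+\sqrt5)$. The left side is $0$, $\pm2$ or $2(\pm\sqrt5\pm1)$, so this is impossible too. \qed

\end{document}
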